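# The Limits of Access Control and the Optimal Platform Design in Networked Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case efficiency loss of platform designs under networked Cournot competition with nonlinear demand and convex costs. With $n$ firms and concave or log-concave demand, open access loses a factor $\Theta(\sqrt n)$. The best access network, chosen with full knowledge of the costs, still loses a factor $(\tfrac12+o(1))\ln n/\ln\ln n$. We then find an optimal design among all those that neither know the costs nor pay subsidies. For every class of demand functions with concave revenue, it is open access with an explicit commission schedule. Its worst-case loss, over any number of firms and markets, is $4/3$ for affine demand, about $1.365$ for concave demand and about $1.456$ for log-concave demand. We determine all three constants exactly.

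## 1. Introduction

An online platform decides which sellers each buyer sees, where supply is sent, and how sellers are paid. Sellers respond by deciding how much to produce. A design that allocates goods well may therefore perform badly once this response is taken into account.

Pang et al. (2022) compare three designs in a networked Cournot model with affine demand. *Open access* loses at most a factor $3/2$ of the efficient welfare. *Controlled allocation* can lose an unbounded factor. *Discriminatory access*, in which the platform chooses the markets each firm may enter, loses at most $4/3$ when costs are linear. They conclude that access control is a good compromise between transparency and control.

*In this paper, we ask which platform design is best when demand need not be affine and the design need not be one of these three.* This raises three questions. How much welfare does open access lose? How much of it can control over access or allocation recover? What is the best guarantee available to any platform that must balance its books and cannot observe costs?

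### 1.1 Our Contributions

We answer these questions for arbitrary convex costs and any number of markets. For concave or log-concave demand, the answers are as follows.

| Design | Uses the costs | Worst-case loss |
|---|---|---|
| Open access (Theorem 1) | no | $\Theta(\sqrt n)$ |
| Controlled allocation at a uniform price (Theorem 2) | no | $\Omega(\sqrt n)$ |
| Best discriminatory access (Theorem 3) | yes | $(\frac12+o(1))\ln n/\ln\ln n$ |
| Open access with the optimal tariff (Theorems 4 and 5) | no | $\approx1.365$ (concave), $\approx1.456$ (log-concave) |

Our first main result, Theorem 3, gives the value of access control, including the leading constant. Access control reduces the loss exponentially, and it suffices to admit to each market the firms with the largest efficient deliveries. However, no choice of network keeps the loss bounded.

Our second main result, Theorems 4 and 5, solves the design problem over all subsidy-free mechanisms that do not use the costs. One inequality on each demand function decides whether a fraction $r$ of the efficient welfare can be guaranteed. When it holds, a public and anonymous commission schedule guarantees $r$ at every equilibrium, while every firm remains free to sell any quantity in any market. So in the worst case there is no trade-off between transparency and control: once payments are well chosen, control adds nothing.

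The optimal platform keeps part of the revenue. Theorem 6 shows that the loss stays bounded even if all revenue must be passed on to the firms.

### 1.2 Related Literature

**Platform Design and Operation.** The model and the three benchmark designs come from Pang et al. (2022) and the conference paper of Lin et al. (2017). Banerjee et al. (2017) study control of visibility in a different model of two-sided markets.

**Networked Competition.** Abolhassani et al. (2014), Bimpikis et al. (2019) and Hajiaghayi and Mahdavi (2026) study the structure and computation of networked Cournot equilibria. Johari and Tsitsiklis (2005) prove the bound $3/2$ for affine demand and for a monopoly with concave demand, and show that the loss is unbounded in general. Lemma 1 below is a form of their linearization argument. Anderson and Renault (2003) bound surplus in terms of demand curvature, and Corchón (2008) treats demand of constant curvature. Tsitsiklis and Xu (2014) bound the loss for convex demand and set the concave case aside as qualitatively different. We know of no earlier bounds for access control with nonlinear demand and convex costs. Our upper bound borrows the decomposition of a vector into sorted blocks from compressed sensing (Candès et al. 2006).

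**Regulation and Payment Rules.** Loeb and Magat (1979) obtain efficiency without cost information by paying subsidies. Baron and Myerson (1982) and, without subsidies, Wei and Zou (2025) regulate a monopolist under a prior. We use the standard envelope argument of that literature. Guo and Shmaya (2019) minimize regret. Closest to Section 6 is Bergemann et al. (2025), who find optimal competitive ratios against one seller with unknown costs. Transfers enter their objective, whereas we maximize total welfare subject to a budget constraint, with many firms and markets.

Payment by marginal contribution goes back to Groves (1973), and the rule in Theorem 6 is the value of Shapley (1953). The efficiency of such rules in other games is studied by Vetta (2002), Moulin (2008) and Gkatzelis et al. (2016). Anagnostides et al. (2026) study cost-oblivious payments from a fixed budget. What is new here is the choice of the function whose marginal contributions are paid, its optimality, and the welfare bounds.

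## 2. Preliminaries

*Producer model:* There are firms $F=\{1,\dots,n\}$ and markets $M=\{1,\dots,m\}$. Firm $i$ supplies $q_{ij}\ge0$ to market $j$ and incurs the cost $C_i(s_i)$, where $s_i=\sum_jq_{ij}$.

**Assumption 1.** Each $C_i:\mathbb R_+\to\mathbb R_+$ is convex with $C_i(0)=0$. It is therefore continuous and nondecreasing.

*Demand model:* The price in market $j$ is $p_j(d_j)$, where $d_j=\sum_iq_{ij}$.

**Assumption 2.** Each inverse demand $p:\mathbb R_+\to\mathbb R$ is *regular*: it is continuously differentiable and strictly decreasing, $\alpha:=p(0)>0$, it has a zero, and the revenue $R(d):=dp(d)$ is concave.

We call a regular demand *concave* if $p$ is concave. We call it *log-concave* if $p(e^x)$ is concave in $x$, which is the monotone hazard rate condition. Concavity implies log-concavity, and log-concavity implies that $R'=p+dp'$ is nonincreasing. We write
$$U(d):=\int_0^dp(z)\,dz,\qquad \mathrm{CS}(d):=U(d)-R(d),\qquad W(c):=\sup_{d\ge0}\{U(d)-cd\}.$$
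The consumer surplus $\mathrm{CS}$ is nonnegative and nondecreasing.

Two parameters enter our upper bounds.

* The *monopoly loss* $\mu$ is the least number such that, in every market, $W(c)\le\mu\,(U(d)-cd)$ whenever $c\ge0$ and $d$ maximizes $R(d)-cd$. It is at most $3/2$ for concave demand (Johari and Tsitsiklis 2005) and at most $e$ for log-concave demand (Anderson and Renault 2003).
* The *steepness* $\kappa\in[1,\infty]$ is any number such that $d^2|p'(d)|\le\kappa\,\mathrm{CS}(d)$ for all $d>0$ in every market. For $p(d)=\alpha-\sum_{k=1}^g\beta_kd^k$ with $\beta_k\ge0$, we can take $\kappa=g+1$.

We set $N:=\min\{n,\kappa\}$.

*Social welfare:* We let $\mathrm{SW}(q):=\sum_jU_j(d_j)-\sum_iC_i(s_i)$, and let $\mathrm{SW}^*$ be its maximum over all $q\ge0$.

*Competition:* The platform fixes an edge set $\mathcal E\subseteq F\times M$ and requires $q_{ij}=0$ off $\mathcal E$. It pays firm $i$ an amount $t_{ij}$ that depends on the quantities in market $j$. Firms choose quantities simultaneously to maximize $\sum_jt_{ij}-C_i(s_i)$. Unless stated otherwise, they are paid the market price, so $t_{ij}=q_{ij}p_j(d_j)$. Equilibrium means pure Nash equilibrium. The *efficiency loss* $\rho$ is the least number such that $\mathrm{SW}^*\le\rho\,\mathrm{SW}(q)$ at every equilibrium $q$.

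We say that prices $(\lambda_{ij})$ *support* $q$ if each $q_i$ maximizes $\sum_j\lambda_{ij}y_j-C_i(\sum_jy_j)$ over the vectors $y$ feasible for firm $i$. If $\psi_i\ge0$ denotes this maximum, then
$$\mathrm{SW}(q)=\sum_j\Big[U_j(d_j)-\sum_i\lambda_{ij}q_{ij}\Big]+\sum_i\psi_i.\tag{1}$$
Since costs are nondecreasing, $\lambda_{ij}\ge0$ whenever $q_{ij}>0$.

**Lemma 1.**

1. *At market prices, an equilibrium exists for every $\mathcal E$.*
2. *If each $t_{ij}$ is differentiable in $q_{ij}$, every equilibrium is supported by $\lambda_{ij}=\partial t_{ij}/\partial q_{ij}$.*
3. *Let $\mathcal E=F\times M$, let $(\lambda_{ij})$ support $q$, and let $r\in(0,1]$. If $U_j(d_j)-\sum_i\lambda_{ij}q_{ij}\ge rW_j(\min_i\lambda_{ij})$ for every $j$, then $\mathrm{SW}(q)\ge r\,\mathrm{SW}^*$.*

All proofs are in the appendices.

## 3. Open Access Platforms

An open access platform sets $\mathcal E=F\times M$. Its loss is our benchmark.

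**Theorem 1.** *Under open access, $\rho\le2\mu+10+4\sqrt N$. Conversely, let $n\ge3$ and consider one market with $p(d)=1-d^n$. There are linear costs for which every equilibrium has $\mathrm{SW}\le4\,\mathrm{SW}^*/\sqrt n$. The same holds for expected welfare under any random edge set chosen without knowledge of the costs.*

The loss comes from crowding out. Many barely profitable firms together push supply to the steep part of the demand curve. There an efficient firm cannot expand without sharply lowering its own price. Total output is close to efficient, but the wrong firms produce it.

## 4. Controlled Allocation Platforms

A controlled allocation platform collects the firms' output, distributes it among the markets, and pays all firms one unit price that depends on total supply. With one market and a balanced budget this is open access, so the lower bound of Theorem 1 applies. One might hope to do better by keeping a commission and so reshaping the price that firms face. This does not change the order of the loss.

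**Theorem 2.** *Let $n\ge9$ and consider one market with $p(d)=1-d^{n^2}$. Suppose that $t_i=q_i\,\omega(d)$, where $\omega\le p$ is differentiable on $(0,\infty)$ and does not depend on the costs. Then there are linear costs for which no equilibrium has $\mathrm{SW}\ge6\,\mathrm{SW}^*/\sqrt n$.*

This leaves two remedies: use information about costs, or pay different unit prices to different firms. We study them in turn.

## 5. Discriminatory Access Platforms

A discriminatory access platform knows the costs, chooses $\mathcal E$, and pays market prices.

**Theorem 3.**

1. *For every instance and every integer $L\ge2$, there is an edge set with*
$$\rho\le2\mu+15+\log_LN+6\sqrt L .$$
2. *Consider one market with $p(d)=1-d^n$. There are $n$ differentiable convex costs such that, for every edge set and every equilibrium,*
$$\mathrm{SW}^*\ge\Big(\frac12-o(1)\Big)\frac{\ln n}{\ln\ln n}\,\mathrm{SW}.$$

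Taking $L=\lceil(\ln N)^2/(\ln\ln N)^4\rceil$ for large $N$ makes the two bounds match.

**Corollary 1.** *Over all instances with $n$ firms, convex costs, and concave (or log-concave) demand, the worst-case loss of the best access network is $(\frac12+o(1))\ln n/\ln\ln n$. For demands $\alpha-\sum_{k=1}^g\beta_kd^k$ with $\beta_k\ge0$ and any number of firms, it is $(\frac12+o(1))\ln g/\ln\ln g$.*

The network in part 1 is found without computing any equilibrium. We compute one efficient profile and rank the firms in each market by their deliveries. Each market then admits either its top $L^k$ firms or all firms, according to an explicit score.

Part 2 uses a single market, so adding allocation control cannot help. It also needs nonlinear costs, since with linear costs admitting only the cheapest firm loses at most $\mu$. Thus linear costs are the worst case under open access, but not once the network is optimized. In our construction, every firm has a few valuable units followed by many barely profitable ones. The platform cannot admit the former without the latter.

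## 6. Optimal Platform Design

We now let the platform use any mechanism. A *design* specifies, for given demand functions and each number of firms, a game whose outcome is a possibly random profile of quantities and payments. We impose three requirements.

* The game does not depend on the costs.
* Each firm may opt out, supplying and receiving nothing.
* There are no subsidies: in equilibrium, expected payments are at most the expected revenue $\sum_jR_j(d_j)$.

Quotas, fees, auctions and random access rules are all allowed. We seek the best guarantee that holds for all costs and every number of firms.

### 6.1 The Optimal Tariff

Fix a regular demand $p$ and a target $r\in(0,1)$. For $c\in[0,\alpha]$, let
$$z_r(c):=\min\{z\ge0:\ U(z)-cz\ge rW(c)\},\qquad \bar z_r:=z_r(0).$$
This is the least output that meets the target when the marginal cost is $c$.

**Lemma 2.** *The function $z_r$ is a continuous, strictly decreasing bijection from $[0,\alpha]$ to $[0,\bar z_r]$.*

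Let $\tau_r$ be its inverse, extended by zero beyond $\bar z_r$. Define
$$T_r(d):=\int_0^d\tau_r(z)\,dz,\qquad G(d):=\min\{T_r(d),R(d)\}.$$
The *$r$-tariff platform* gives all firms access to all markets, forms the function $G_j$ from $p_j$, and pays
$$t_{ij}:=G_j(d_j)-G_j(d_j-q_{ij}).\tag{2}$$
Since $G_j$ is concave with $G_j(0)=0$, we have $t_{ij}\le(q_{ij}/d_j)G_j(d_j)\le q_{ij}p_j(d_j)$. So at every profile, each firm receives its sales revenue less a nonnegative commission. Within a market, larger sellers pay a weakly lower commission per unit.

**Theorem 4.** *Let $\mathcal D$ be any class of regular demands and let $r\in(0,1)$. The following are equivalent.*

*(a) For each $p\in\mathcal D$, some design for one firm and one market with demand $p$ has, for every linear cost, an equilibrium with expected welfare at least $r\,\mathrm{SW}^*$.*

*(b) Each $p\in\mathcal D$ satisfies*
$$T_r(d)\le R(d)\quad\text{for all }d\in[0,\bar z_r].\tag{3}$$

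*(c) For all $n$ and $m$, all demands in $\mathcal D$ and all convex costs, the $r$-tariff platform has an equilibrium, and every equilibrium has $\mathrm{SW}\ge r\,\mathrm{SW}^*$.*

Thus, whatever any design can guarantee against a single firm with linear cost, the tariff guarantees in every network and at every equilibrium.

The guarantee does not require firms to know each other's costs. Let $\Phi(q):=\sum_jG_j(d_j)-\sum_iC_i(s_i)$. The platform can ask for the cost functions, choose a maximizer $q$ of $\Phi$, and pay firm $i$ its reported cost plus $\Phi(q)-\max\{\Phi(y):y_i=0\}$. This is a Groves mechanism, so truthful reporting is a dominant strategy and gives nonnegative profit. Taking $y=(0,q_{-i})$ shows that the payment is at most $\sum_jt_{ij}$. The outcome is an equilibrium of the tariff game, so it has the same guarantee.

### 6.2 The Optimal Guarantees

**Theorem 5.** *Condition (3) holds for all affine, all concave, or all log-concave demands if and only if $r$ is at most $r_{\rm aff}$, $r_{\rm con}$, or $r_{\log}$, respectively. These constants are as follows.*

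1. *$r_{\rm aff}=3/4$.*
2. *$r_{\rm con}=1-v^2$, where $v$ is the unique root in $(1/2,1/\sqrt3)$ of*
$$\operatorname{artanh}\frac1{2v}-2\operatorname{artanh}v=\frac1v-2v.$$
3. *$r_{\log}$ is the unique root $r$ in $(1/(e-1),\,2/e)$ of*
$$r\int_0^{u_0}\frac{e^y-1}{y}\,dy+\int_{u_0}^1\frac{1-r}{1+y-re^y}\,dy=1,$$
*where $u_0>0$ solves $r(e^{u_0}-1)=u_0$.*

Numerically, $r_{\rm con}\approx0.733$ and $r_{\log}\approx0.687$.

**Corollary 2.** *The least worst-case loss of any design is $4/3$ for affine demand, $1/r_{\rm con}\approx1.365$ for concave demand, and $1/r_{\log}\approx1.456$ for log-concave demand. A tariff platform attains it in each case.*

For $p(d)=\alpha-\beta d$ and $r=3/4$, the commission is simply $\beta q_i(d-q_i)$. The guarantee for the whole log-concave class is better than the $3/2$ that market prices give for affine demand alone.

### 6.3 Exact Budget Balance

Suppose now that the platform must pass on all revenue. If firms choose quantities freely, a sole supplier then acts as a monopolist, so the loss $\mu$ is unavoidable. A constant multiple of it can be attained.

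Order the firms uniformly at random, and let $Y_{ij}$ be the total supply to market $j$ of the firms preceding $i$. The *Shapley platform* offers open access and pays
$$t_{ij}:=\mathbb E\big[R_j(Y_{ij}+q_{ij})-R_j(Y_{ij})\big].$$
The payments in market $j$ sum to $R_j(d_j)$.

**Theorem 6.** *The Shapley platform has an equilibrium, and its loss satisfies $\rho\le(1+1/\ln2)\,\mu$.*

For affine demand, $\mathbb E Y_{ij}=(d_j-q_{ij})/2$ gives $t_{ij}=q_{ij}p_j(d_j)$. This offers an explanation for the good performance of open access in the affine model: there, the market price happens to pay each firm its Shapley value.

## 7. Conclusion and Future Work

Beyond affine demand, open access, controlled allocation and discriminatory access all have unbounded loss, although access control slows its growth exponentially. A volume-dependent commission bounds the loss without cost information and without restricting any firm. No other cost-oblivious, subsidy-free design has a better worst-case guarantee.

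Several questions remain. The optimal tariff requires knowledge of demand. It is also tuned to the worst case, and its guarantee does not improve as similar firms enter. It would be useful to know how much of that guarantee must be given up to obtain efficiency in the competitive limit. Finally, we have not determined the best constant in Theorem 6.

## Appendix A. Proofs from Section 2

### A.1 Proof of Lemma 1

*Part 1.* Suppose a firm supplies $y$ to a market and its rivals supply $z$. Its marginal revenue is $(1-\theta)p(y+z)+\theta R'(y+z)$, where $\theta=y/(y+z)$. This is nonincreasing in $y$, because $p$ and $R'$ are nonincreasing, $R'\le p$, and $\theta$ is nondecreasing. So each payoff is concave in the firm's own strategy. No firm gains by supplying more than the zero of $p_j$, so we may take the strategy sets to be compact and convex. A continuous game with these properties has a pure equilibrium (Rosen 1965).

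*Part 2.* Fix a feasible $y$ and consider the deviation $q_i+\varepsilon(y-q_i)$. Payments change by $\varepsilon\sum_j\lambda_{ij}(y_j-q_{ij})+o(\varepsilon)$. By convexity, the cost changes by at most $\varepsilon(C_i(\sum_jy_j)-C_i(s_i))$. The deviation is not profitable, so dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives the claim.

*Part 3.* Let $c_j=\min_i\lambda_{ij}$. For any profile $x$, adding and subtracting $\sum_{i,j}c_jx_{ij}$ gives $\mathrm{SW}(x)\le\sum_jW_j(c_j)+\sum_i\psi_i$. Compare this with (1). ∎

## Appendix B. Proofs from Section 3

### B.1 A Market-by-Market Welfare Bound

This subsection applies to every edge set and is also used for Theorem 3.

Fix an efficient profile $x$. Let $a_i$ be firm $i$'s average cost at $x$, with $a_i=0$ if the firm is idle. Let $d_j^*=\sum_ix_{ij}$. Then
$$\mathrm{SW}^*=\sum_jO_j,\qquad O_j:=U_j(d_j^*)-\sum_ia_ix_{ij}.$$
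If $x_{ij}>0$, efficiency implies that firm $i$'s left marginal cost is at most $p_j(d_j^*)$. Hence $0\le a_i\le p_j(d^*_j)$.

Now fix a market and drop its index. For $S\subseteq F$ and any $q\in\mathbb R^n_+$ that vanishes outside $S$, put $d=\sum_iq_i$, $P=p(d)$, $\beta=-p'(d)$ and $\lambda_i=P-\beta q_i$. Define
$$V(S,q):=\mathrm{CS}(d)+\beta\sum_iq_i^2+\sum_{i\in S}x_i(\lambda_i-a_i)^+,\qquad V(S):=\inf_qV(S,q).$$
All three terms are nonnegative. If each market $j$ admits the set $S^j$, then every equilibrium satisfies
$$\mathrm{SW}\ge\sum_jV_j(S^j).\tag{4}$$
Indeed, the $\lambda_{ij}$ support the equilibrium by Lemma 1, and the bracket in (1) equals the first two terms of $V_j$. To bound $\psi_i$, take $y_j=x_{ij}$ if $i\in S^j$ and $\lambda_{ij}>a_i$, and $y_j=0$ otherwise. By convexity, this vector costs at most $a_i\sum_jy_j$. This yields the third term.

Markets with $d_j^*=0$ have $O_j=0$ and can be ignored. In any other market, rescale quantities so that $\sum_ix_i=1$. This divides $O$ and $V$ by the same number and preserves $\mu$ and $\kappa$. Put $P_0=p(1/2)$. Since $U(1)\le U(1/2)+P_0/2$,
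$$O\le\mathrm{CS}(1/2)+\sum_ix_i(P_0-a_i).\tag{5}$$
For $B\subseteq F$, write $x(B)=\sum_{i\in B}x_i$ and $\|x_B\|=(\sum_{i\in B}x_i^2)^{1/2}$.

**Lemma 3.** *We have $\mathrm{CS}(1/2)\le(2\mu+1)V(F)$. Moreover, for $B\subseteq S\subseteq F$ and $N_S:=\min\{|S|,\kappa\}$,*
$$\sum_{i\in B}x_i(P_0-a_i)\le\Big(1+8x(B)+4\sqrt{N_S}\,\|x_B\|\Big)V(S).\tag{6}$$

*Proof.* For the first claim, fix $q$ and write $V=V(F,q)$. If $d\ge1/2$, then $V\ge\mathrm{CS}(1/2)$. So let $d<1/2$, and put $c=p(1)\ge0$, $h=P-c>0$ and $b=\beta\max_iq_i$.

The tangent to $R$ at $d$ has slope $P-\beta d$. Evaluating it at $1$ gives $c\le P-\beta d(1-d)$, so $\beta d\le2h$. Therefore
$$\beta\sum_iq_i^2\ge\frac{b^2d}{2h}\ge\frac{hd}2-d(h-b).$$
The third term of $V$ is at least $(h-b)^+$. Since $b\le\beta d$, we obtain
$$V\ge\mathrm{CS}(d)+\frac{hd}{2}\ge\frac{U(d)-cd}2,\qquad V\ge(R'(d)-c)^+.$$
Let $c'=\max\{c,R'(d)\}$. We claim that $W(c')\le\mu(U(d)-cd)$. If $R'(d)\ge c$, this holds because $d$ is a monopoly output at cost $c'$. Otherwise, a monopoly output at cost $c$ lies below $d$, and $U(z)-cz$ is increasing on $[0,1]$. Hence
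$$\mathrm{CS}(1/2)\le U(1)-c\le W(c')+(c'-c)\le(2\mu+1)V.$$

For (6), fix $q$ and write $V=V(S,q)$. Since $V\ge\sum_{i\in B}x_i(\lambda_i-a_i)$, it suffices to prove
$$\sum_{i\in B}x_i(P_0-\lambda_i)\le\big(8x(B)+4\sqrt{N_S}\|x_B\|\big)V.\tag{7}$$

*Case 1: $d\ge1/4$.* We have $P_0-P\le2\,\mathrm{CS}(d)\le2V$. Also $\beta d^2\le|S|\beta\sum_iq_i^2$ and $\beta d^2\le\kappa\,\mathrm{CS}(d)$, so $\beta\le16N_SV$. Thus $\sum_i(\beta q_i)^2\le\beta V\le16N_SV^2$. Since $P_0-\lambda_i=(P_0-P)+\beta q_i$, the Cauchy–Schwarz inequality gives (7).

*Case 2: $d<1/4$.* Evaluating the same tangent at $1/2$ gives $P-P_0\ge\beta d(1-2d)$. Hence
$$P_0-\lambda_i\le\beta\big(q_i-d(1-2d)\big)\le2\beta d^2.$$
If $P_0-\lambda_i>0$, the middle expression shows that $q_i>d/2$. Then $P_0-\lambda_i\le8\beta q_i^2\le8V$. This gives (7). ∎

### B.2 Crowding Out

**Lemma 4.** *Consider one market with $p(d)=1-d^n$, and let $\delta\in(0,1)$. Suppose that $\ell$ of the admitted firms, where $1\le\ell\le n$, have marginal cost at most $1-\delta$ everywhere. Then every equilibrium has $d\le1$ and $q_i\le2/(\delta\ell)$ for all $i$.*

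*Proof.* Here $\beta=nd^{n-1}$. A firm with $q_i>0$ has $\lambda_i=1-d^n-\beta q_i\ge0$. So $d\le1$, and $\beta q_i\le1$ for all $i$. Each of the $\ell$ firms has $\lambda_i\le1-\delta$, that is, $\beta q_i\ge\delta-\beta d/n$. Summing over these firms gives $\beta d\ge\ell\delta-\beta d$. Hence $\beta\ge\ell\delta/2$. ∎

### B.3 Proof of Theorem 1

For the upper bound, apply Lemma 3 with $B=S=F$, note that $\|x_F\|\le1$, and use (4) and (5).

For the lower bound, let $\delta=\sqrt{2/n}$. Give one firm $i^*$ zero cost and all others marginal cost $1-\delta$. Then $\mathrm{SW}^*=n/(n+1)\ge3/4$. Suppose a set $S\neq\emptyset$ is admitted. Since $U(d)\le d$, Lemma 4 gives
$$\mathrm{SW}\le\delta+q_{i^*}\le\delta+\mathbf 1[i^*\in S]\,\frac2{\delta|S|}.$$
The average of the right side over $i^*\in F$ is $\delta+2/(\delta n)=\sqrt{8/n}$. So for any distribution of $S$, some $i^*$ gives expected welfare at most $\sqrt{8/n}\le4\,\mathrm{SW}^*/\sqrt n$. ∎

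## Appendix C. Proofs from Section 4

### C.1 Proof of Theorem 2

Let $g=n^2$, $\delta=\sqrt{2/(n-1)}$ and $h=1-\omega$. Then $h(d)\ge d^g$ and $4\delta\le6/\sqrt n$. For $u\in(0,1]$, give firm 1 marginal cost $1-u$ and the other firms marginal cost $1-\delta u$. The efficient output is $D=u^{1/g}$, and $\mathrm{SW}^*\ge uD/2$. Suppose that for every $u$ there is an equilibrium with $\mathrm{SW}\ge4\delta\,\mathrm{SW}^*$, and let $d=d(u)>0$ be its total output.

*Step 1: locating the price.* An active firm earns a nonnegative profit, so $h(d)\le u$ and thus $d\le D$. From $2\delta uD\le\mathrm{SW}\le uq_1+\delta uD$ we get $q_1\ge\delta D$. Firm 1's first-order condition is $q_1h'(d)=u-h(d)$, so $0\le h'(d)\le u/(\delta D)$. Every other firm satisfies $\delta u-h(d)\le q_ih'(d)$. Summing gives $(n-1)(\delta u-h(d))\le u/\delta$. By the choice of $\delta$,
$$\delta u/2\le h(d(u))\le u.$$

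*Step 2: comparing two instances.* Let $\Delta=d(u)-d(\delta u/4)$. We claim that $\Delta\ge\delta q_1/4$. This is clear if $\Delta\ge q_1$. Otherwise, in instance $u$, firm 1 can supply $q_1-\Delta$ and make the total $d(\delta u/4)$. This deviation is not profitable, so Step 1 gives $(q_1-\Delta)(1-\delta/4)\le q_1(1-\delta/2)$, which implies the claim. Since $q_1\ge\delta d(u)$, it follows that $d(\delta u/4)\le(1-\delta^2/4)\,d(u)$.

*Step 3: iterating.* For $u=(\delta/4)^k$, Steps 1 and 2 give
$$\delta\,(\delta/4)^{k/g}\le d(u)\le e^{-k\delta^2/4}.$$
Letting $k\to\infty$ yields $g\delta^2/4\le\ln(4/\delta)$. Since $\delta^2>2/n$, this implies $n<\ln(8n)$, which is false. ∎

## Appendix D. Proofs from Section 5

### D.1 Proof of Theorem 3

*Part 1.* By (4), we can treat each market separately, in the normalization of Appendix B.1. Order the firms so that $x_1\ge\dots\ge x_n$, and let $K=\lceil\log_LN\rceil$. Define $S_k=\{1,\dots,L^k\}$ for $0\le k<K$, and $S_K=F$. Then $N_{S_k}\le L^k$ for every $k$. Let $B_0=S_0$ and $B_k=S_k\setminus S_{k-1}$ for $k\ge1$.

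For $k\ge1$, the block $B_{k-1}$ has at least $L^{k-1}/2$ members. So $x_i\le2x(B_{k-1})/L^{k-1}$ for every $i\in B_k$, and
$$\sqrt{N_{S_k}}\,\|x_{B_k}\|\le\sqrt{2L\,x(B_{k-1})\,x(B_k)}\le\sqrt{2L}\;\frac{x(B_{k-1})+x(B_k)}2.$$
For $k=0$, the left side is at most $1$. Let $\gamma_k$ be the coefficient of $V(S_k)$ in (6) with $B=B_k$. Summing over $k$,
$$\sum_{k=0}^K\gamma_k\le(K+1)+8+4(1+\sqrt{2L})\le\log_LN+14+6\sqrt L .$$

Consider $K+2$ candidates: the set $F$ with score $\mathrm{CS}(1/2)/(2\mu+1)$, and each $S_k$ with score $\gamma_k^{-1}\sum_{i\in B_k}x_i(P_0-a_i)$. Admit a candidate $S$ with the highest score $v$. Lemma 3 gives $V(S)\ge v$, and (5) gives $O\le(2\mu+1+\sum_k\gamma_k)\,v$. This proves part 1.

*Part 2.* For large $n$, set
$$\varepsilon=\frac1{\ln\ln n},\qquad K=\Big\lfloor\frac{\ln n}{2\ln\ln n}\Big\rfloor,\qquad L=\lfloor(\ln n)^2\rfloor,\qquad\delta=\frac\varepsilon K.$$
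For $k=0,\dots,K-1$, tier $k$ consists of $L^k$ firms. Let $\xi_k=1/(KL^k)$. The marginal cost of a firm in tier $k$ is zero on $[0,\xi_k]$, rises linearly to $1-\delta$ on $[\xi_k,(1+\delta)\xi_k]$, and is constant afterwards. The tiers contain at most $L^K\le n$ firms. The remaining firms have marginal cost $2$ and never produce.

The tiers can jointly supply one unit at no cost, so $\mathrm{SW}^*\ge n/(n+1)$.

A firm in tier $k$ has $C(s)\ge(1-\delta)(s-(1+\delta)\xi_k)^+$, and therefore
$$s-C(s)\le\min\{s,\xi_k\}+\delta s.\tag{8}$$
Fix an edge set and an equilibrium. Let $\ell$ be the number of admitted firms that belong to tiers. If $\ell=0$, welfare is zero, so assume $\ell\ge1$. Put $\theta_k=\ell/L^k$ and $A=2K/\delta$. By Lemma 4, the sum of $\min\{q_i,\xi_k\}$ over tier $k$ is at most
$$\min\Big\{\ell\xi_k,\ L^k\xi_k,\ \frac{2L^k}{\delta\ell}\Big\}=\frac1K\min\Big\{\theta_k,\ 1,\ \frac A{\theta_k}\Big\}.$$

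The $\theta_k$ form a geometric sequence with ratio $1/L$, so at most one lies in $(\sqrt{A/L},\sqrt{AL}\,]$. Those below this interval sum to at most $2\sqrt{A/L}$. For those above it, the values $A/\theta_k$ sum to at most $2\sqrt{A/L}$. Moreover, $A=2K^2/\varepsilon\le\varepsilon(\ln n)^2/2\le\varepsilon L$. Using $U(d)\le d\le1$ and (8), we conclude that
$$\mathrm{SW}\le\frac{1+4\sqrt\varepsilon+\varepsilon}{K}=\frac{1+o(1)}K.\qquad∎$$

## Appendix E. Proofs from Section 6

### E.1 Proof of Lemma 2

Let $D(c)=p^{-1}(c)$. On $[0,D(c)]$, the function $U(z)-cz$ increases strictly from $0$ to $W(c)$. So $z_r(c)$ is the unique solution of $U(z)-cz=rW(c)$ in that interval. Uniqueness and compactness give continuity. Also $z_r(\alpha)=0$, and $0<z_r(c)<D(c)$ for $c<\alpha$.

Let $c<c'<\alpha$ and $z=z_r(c)$. If $z\ge D(c')$, then $z>z_r(c')$. Otherwise, consider the ratio $(p-c')^+/(p-c)$ on $[0,D(c))$. It is nonincreasing, has some value $\theta>0$ at $z$, and vanishes on $[D(c'),D(c))$. Hence
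$$\int_0^z(p-c')\ge\theta\, rW(c),\qquad\int_z^\infty(p-c')^+<\theta\,(1-r)W(c).$$
The first $z$ units thus provide more than a fraction $r$ of $W(c')$, so $z_r(c')<z$. ∎

Since $\tau_r$ and $z_r$ are inverse decreasing functions, comparing areas gives
$$T_r(d)\le cd+\int_c^\alpha z_r\quad\text{for }c\in[0,\alpha],\qquad\text{with equality at }c=\tau_r(d).\tag{9}$$

### E.2 Proof of Theorem 4

The tariff platform is a design, so (c) implies (a).

*(a) implies (b).* For $c\in[0,\alpha]$, let $q(c)$ and $t(c)$ be the expected output and payment of a firm with marginal cost $c$ in the equilibrium from (a). By Jensen's inequality,
$$t(c)\le R(q(c)),\qquad U(q(c))-cq(c)\ge rW(c).$$
The second inequality gives $q(c)\ge z_r(c)$ and $q(\alpha)=0$.

Let $\pi(c)=t(c)-cq(c)$, which is nonnegative because the firm may opt out. A firm with cost $c'$ can imitate one with cost $c$, so $\pi(c')\ge\pi(c)-(c'-c)q(c)$. Hence $q$ is nonincreasing, $\pi$ is Lipschitz, and
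$$\pi(c)=\pi(\alpha)+\int_c^\alpha q\ \ge\int_c^\alpha z_r.$$

Fix $d\in[0,\bar z_r]\subseteq[0,q(0)]$. There is a $c\in[0,\alpha]$ with $q(c+)\le d\le q(c-)$, where we set $q(0-)=q(0)$ and $q(\alpha+)=0$. Take one-sided limits in $\pi(c')+c'q(c')\le R(q(c'))$. This shows that $\pi(c)+cz\le R(z)$ at $z=q(c+)$ and at $z=q(c-)$. By concavity of $R$, the inequality also holds at $z=d$. Now (9) gives $T_r(d)\le cd+\pi(c)\le R(d)$.

*(b) implies (c).* Under (2), a deviation changes a firm's payoff by exactly the change in $\Phi=\sum_jG_j(d_j)-\sum_iC_i(s_i)$. This function is continuous, and $G_j\le R_j\to-\infty$. So $\Phi$ has a maximizer, which is an equilibrium.

Consider one market. By (3) and the concavity of $R$, the set of $d\ge\bar z_r$ with $R(d)\ge T_r(\bar z_r)$ is an interval $[\bar z_r,b]$. On $[0,b]$ we have $G=T_r$ and $p>0$. Beyond $b$, the function $G=R$ is strictly decreasing.

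Let $q$ be any equilibrium. Then $d\le b$ in every market, since otherwise a supplier would gain by reducing its quantity. Moreover, $q$ remains an equilibrium if $G$ is replaced by $T_r$ in every market. Indeed, a deviation that raises some total above $b$ can be cut back until that total equals $b$. This leaves $T_r$ unchanged and does not raise the cost.

Since $T_r$ is differentiable, Lemma 1 shows that $q$ is supported by a common price $c=\tau_r(d)$ in each market. If $d\le\bar z_r$, then $d=z_r(c)$, so $U(d)-cd=rW(c)$. If $\bar z_r<d\le b$, then $c=0$ and $U(d)\ge U(\bar z_r)=rW(0)$. Part 3 of Lemma 1 completes the proof. ∎

### E.3 Proof of Theorem 5

For $p(d)=\alpha-\beta d$, we have $z_r(c)=\theta(\alpha-c)/\beta$ with $\theta=1-\sqrt{1-r}$. Thus $T_r(d)=\alpha d-\beta d^2/(2\theta)$ on $[0,\bar z_r]$. So (3) holds exactly when $\theta\le1/2$, that is, when $r\le3/4$. The other two classes contain the affine demands, so from now on we assume $r\le3/4$.

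We reduce each class to a single demand curve with a kink. Let $\varphi(z)=z-1$ in the concave case and $\varphi(z)=\ln z$ in the log-concave case. Write $\varphi^+=\max\{\varphi,0\}$ and $H(z)=\int_0^z\varphi^+$. For the demand $u-\varphi^+(z)$ with $u\ge0$ and zero cost, the efficient welfare and the monopoly profit are
$$w(u)=\max_z\{uz-H(z)\},\qquad\Pi(u)=\max_z\{uz-z\varphi^+(z)\}.$$
We have $\Pi(0)=0$, and:

* in the concave case, $w(u)=u+u^2/2$ and $\Pi'(u)=\max\{1,(1+u)/2\}$;
* in the log-concave case, $w(u)=e^u-1$ and $\Pi'(u)=\max\{1,e^{u-1}\}$.

For $u>0$, let $\zeta(u)$ be the least $z$ with $uz-H(z)\ge rw(u)$. The proof of Lemma 2 shows that $\zeta$ is continuous and strictly increasing. Also $\zeta(0+)=r$, and $\zeta(u)\ge rw(u)/u\ge r\varphi^{-1}(u/2)$.

**Lemma 5.** *Condition (3) holds throughout the class if and only if*
$$\Gamma(u):=\int_0^u\zeta-\Pi(u)\le0\quad\text{for all }u>0.\tag{10}$$

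*Proof. Necessity.* Fix $u>0$. For $g\ge1$, the demand $p_g(d)=u-\varphi\big((1+d^g)^{1/g}\big)$ belongs to the class. It lies below $u-\varphi^+$ and converges to it uniformly as $g\to\infty$. Let $z_r^g$ be its function $z_r$. Applying (9) and (3) at $\bar z_r$ gives $\int_0^uz_r^g\le\Pi(u)$. For $c<u$, every limit point of $z^g_r(c)$ satisfies the inequality that defines $\zeta(u-c)$, so it is at least $\zeta(u-c)$. Fatou's lemma gives (10).

*Sufficiency.* Let $\eta$ be the inverse of $\zeta$, with $\eta=0$ on $[0,r]$. Then $\eta(z)\le2\varphi^+(z/r)$, and for all $z\ge0$,
$$z\eta(z)-H(z)=r\,w(\eta(z)),\qquad\int_0^z\eta\ \ge\ z\varphi^+(z).\tag{11}$$
The equality holds by definition. For the inequality, let $u\ge0$ be a subgradient at $z$ of the convex function $z\varphi^+(z)$. Young's inequality and (10) give $\int_0^z\eta\ge uz-\int_0^u\zeta\ge uz-\Pi(u)=z\varphi^+(z)$.

Every $p$ in the class can be written as
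$$p(d)=\alpha-\beta d-\int\varphi^+(d/a)\,\nu(da),$$
where $\beta\ge0$ and $\nu$ is a nonnegative measure on $(0,\infty)$. This is the usual representation of a concave function through its second derivative, in the variable $d$ or $\ln d$. In the log-concave case $\beta=0$, and the slope of $p(e^x)$ vanishes at $-\infty$ because $p(0)$ is finite. Define
$$\sigma(d):=\alpha-2\beta d-\int\eta(d/a)\,\nu(da),$$
which is finite by the bound on $\eta$. The inequality in (11) gives $\int_0^d\sigma\le R(d)$. So it suffices to prove that $\tau_r(d)\le\sigma(d)$ for $0<d<\bar z_r$.

For every $y\ge0$,
$$U(y)-\sigma(d)y=\beta\Big(2dy-\frac{y^2}2\Big)+\int a\Big[\eta\Big(\frac da\Big)\frac ya-H\Big(\frac ya\Big)\Big]\nu(da).$$
At $y=d$, the first term is $3/4$ of its maximum over $y$. By (11), each integrand is then $r$ times its maximum. Hence the function $f(c):=U(d)-cd-rW(c)$, which is concave on $\mathbb R$ with values in $[-\infty,\infty)$, satisfies $f(\sigma(d))\ge0$. Also $f(p(d))=(1-r)\mathrm{CS}(d)\ge0$.

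On the other hand, $0<\tau_r(d)\le p(d)$, and $f<0$ on $[0,\tau_r(d))$ because $z_r(c)>d$ there. If $\sigma(d)<\tau_r(d)$, this interval would meet $[\sigma(d),p(d)]$, on which $f\ge0$ by concavity. This contradiction proves the lemma. ∎

It remains to evaluate (10). For each $u>0$, $\Gamma(u)$ is strictly increasing in $r$.

*Concave demand.* Let $2/3<r<3/4$, $v=\sqrt{1-r}$ and $s=1+u$. Put
$$s_0=\frac2r-1<2,\qquad s_1=\frac{2v}{\sqrt{4v^2-1}}>2.$$
Solving for $\zeta$ gives $\zeta=r(s+1)/2\le1$ for $s\le s_0$, and $\zeta=s-v\sqrt{s^2-1}>1$ for $s>s_0$. In the second range, $\zeta>s/2$ exactly when $s<s_1$. So $\Gamma$ starts at zero, decreases until $s_0$, increases until $s_1$, and then decreases. Thus (10) is equivalent to $\Gamma(s_1-1)\le0$.

We have $v\sqrt{s_0^2-1}=s_0-1$, $v\sqrt{s_1^2-1}=s_1/2$ and $\Pi(s_1-1)=s_1^2/4$. Integration therefore gives
$$\begin{aligned}\Gamma(s_1-1)&=\frac12-r+\frac v2\big(\operatorname{arcosh}s_1-\operatorname{arcosh}s_0\big)\\&=v^2-\frac12+\frac v2\Big(\operatorname{artanh}\frac1{2v}-2\operatorname{artanh}v\Big).\end{aligned}\tag{12}$$

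*Log-concave demand.* Let $1/(e-1)<r<2/e$, so that $u_0<1$. For $u\le u_0$ we have $\zeta=r(e^u-1)/u\le1$. For $u>u_0$ we have $\zeta>1$, and $y=u-\ln\zeta>0$ satisfies
$$(1+y)e^{-y}=r+(1-r)e^{-u},\qquad\zeta=\frac{1-r}{1+y-re^y}.$$
So $y$ increases with $u$, starting from $u_0$. Since $r<2/e$, it reaches $1$ at some $u_1>1$. As $\zeta>e^{u-1}$ exactly when $y<1$, the function $\Gamma$ decreases until $u_0$, increases until $u_1$, and then decreases. Thus (10) is equivalent to $\Gamma(u_1)\le0$. Using $\zeta\,du=\zeta\,dy+d\zeta$ and $\zeta(u_1)=e^{u_1-1}=\Pi(u_1)$, we get
$$\Gamma(u_1)=r\int_0^{u_0}\frac{e^y-1}y\,dy+\int_{u_0}^1\frac{1-r}{1+y-re^y}\,dy-1.\tag{13}$$

Each of (12) and (13) equals $\max_{u\ge1}\Gamma(u)$, so it is strictly increasing in $r$. Each is continuous, is negative near the left end of its range of $r$, and tends to $+\infty$ at the right end. Each therefore has a unique zero, and (10) holds exactly for $r$ up to that zero. ∎

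### E.4 Proof of Theorem 6

Payments are concave and differentiable in a firm's own quantity, and decreasing beyond the zero of $p_j$. So an equilibrium exists as in Lemma 1. Every equilibrium is supported by $\lambda_{ij}=\mathbb E R_j'(Z_{ij})$, where $Z_{ij}=Y_{ij}+q_{ij}$.

We verify the condition in part 3 of Lemma 1 for one market. If $d=0$, then every $\lambda_i$ equals $\alpha$ and $W(\alpha)=0$. Otherwise, rescale so that $d=1$, and let firm 1 have the largest quantity. For $x\in(0,1)$, put
$$A_i(x)=\Pr[Z_i\le x],\qquad A(x)=\sum_iq_iA_i(x).$$
In each ordering, the firms with $Z_i\le x$ supply at most $x$ in total. So $A(x)\le x$.

Fix $i\ne1$ and exchange the positions of firms $1$ and $i$. The value of $Z_1$ before the exchange is at least the value of $Z_i$ after it, so $A_1\le A_i$. The same exchange shows that
$$\Pr[Z_1>x]\le\Pr[Z_1>x\mid i\text{ precedes }1]=\Pr[Z_i>x\mid 1\text{ precedes }i]\le2\Pr[Z_i>x].$$
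Averaging with weights $q_i$ gives $1-A_1\le2(1-A)$. Therefore
$$A-A_1\le\min\{A,1-A\}\le\frac{A\ln(1/A)}{\ln2}\le\frac{x+x\ln(1/x)-A}{\ln2}.\tag{14}$$
The second step uses the concavity of $A\ln(1/A)$. The third uses $A\le x$ and the fact that $x+x\ln(1/x)$ is increasing on $[0,1]$.

Since $R'$ is continuous and nonincreasing, there is a finite nonnegative measure $\nu$ on $(0,1)$ with $R'(z)=R'(1)+\int\mathbf 1[z\le x]\,\nu(dx)$ for $z\in[0,1]$. Then
$$\lambda_i=R'(1)+\int A_i\,d\nu,\qquad p(1)=R'(1)+\int x\,d\nu,\qquad U(1)=R'(1)+\int\Big(x+x\ln\frac1x\Big)d\nu.$$
Let $V=U(1)-\sum_iq_i\lambda_i$. Integrating (14) gives $U(1)-\lambda_1\le(1+1/\ln2)V$.

These formulas also show that $\lambda_1=\min_i\lambda_i$ and $R'(1)\le\lambda_1\le p(1)$. Since firm 1 is active, $\lambda_1\ge0$. So a monopoly output at cost $\lambda_1$ lies in $[0,1]$, where $U(z)-\lambda_1z$ is increasing. Hence
$$W(\lambda_1)\le\mu\,(U(1)-\lambda_1)\le(1+1/\ln2)\,\mu V.\qquad∎$$
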